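# Quantum gain in the presence of atom losses: a linear limit for spin squeezing and a quadratic limit for all states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Losses that act while an entangled state is being prepared put a ceiling on its metrological gain. For one-axis twisting in a condensate the ceiling grows as $R^{2/3}$, where $R$ is the ratio of the interaction strength per atom to the loss rate. We study this ceiling for arbitrary two-body interactions and arbitrary one-atom control. The gain from spin squeezing never exceeds $80R$, and no state has a gain above a constant times $R^2$. An explicit protocol with non-Gaussian states reaches $R^2$, up to a constant per probe atom and up to a logarithmic factor if auxiliary atoms are counted. For weak losses it therefore outperforms every spin-squeezed state.

## I. Introduction and overview

### A. Collective spin, losses and quantum gain

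Consider $N$ atoms, each with a finite-dimensional state space that contains a spin $1/2$ and possibly other degrees of freedom. During a preparation of duration $T$ they evolve with the Hamiltonian ($\hbar=1$)

$$
H(t)=\sum_i h_i(t)+\sum_{i<j}V_{ij}(t),\qquad \sum_{j\ne i}\|V_{ij}(t)\|\le J\quad\text{for all } i,t. \tag{1}
$$

The one-atom controls $h_i$ can be arbitrarily strong, and the geometry of the couplings is arbitrary. Each atom is lost at a rate $\gamma$, independently of its state and of the other atoms, after which the terms that involve it drop out of (1). This is the quantum-jump form of the master equation for one-body losses. There is no measurement or feedback during the preparation. At the end one can see which atoms are missing, but not when they left. We set

$$
R=J/\gamma\ge1 .
$$

A phase is then imprinted by $e^{-i\phi G}$, with $G=\sum_i g_i$ and $\|g_i\|\le1/2$. The sum runs over the survivors among $N_p\le N$ probe atoms, the other atoms being auxiliary. The sensitivity of the prepared state is given by the quantum Fisher information [1],

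$$
F=\sup_W\frac{(\partial_\phi\langle W\rangle)^2}{\Delta W^2}, \tag{2}
$$

where $W$ is any observable of the surviving atoms. For $N_p=N$, the quantum gain is $F/N$. If $G$ and $W$ are restricted to components of the collective spin $\vec S$, the gain is $\xi^{-2}\le F/N$, with the spin squeezing parameter [2]

$$
\xi^2=\frac{N\Delta S_\perp^2}{|\langle\vec S\rangle|^2}. \tag{3}
$$

### B. Known scaling laws

The one-axis twisting Hamiltonian $\chi S_z^2$ [3] is of the form (1) with $J=\chi(N-1)/2$. For a bimodal condensate with one-body losses, Li, Castin and Sinatra [4] found $\xi^2\simeq(N\chi t)^{-2}+\gamma t/3$ at large $N$. The best gain then saturates at a value proportional to $R^{2/3}$. This is one of the fundamental limits reviewed in Ref. [5].

Two-axis twisting [3] and twist-and-turn dynamics [6] squeeze exponentially fast. In the linearized description, a squeezing rate of order $J$ competes with noise injected at the rate $\gamma$, which gives a gain of order $R$. To our knowledge no faster growth with $R$ has been obtained for state-independent losses. The non-Gaussian states produced by twisting are in general more sensitive to decoherence [5,7]. Losses confined to one spin component are a different problem [8].

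The existing general bounds concern other situations. If a given state goes through a lossy channel with survival probability $\eta$, then [9]

$$
F\le N\eta/(1-\eta). \tag{4}
$$

Behind this bound lies a trade-off between the sensitivity and the information acquired by the environment [10]. Lieb-Robinson bounds limit the growth of $F$ in noiseless preparations [11]. Loss-tolerant probe states have been constructed with their preparation taken as given [12], and fault-tolerant preparation has been studied for noise that can be corrected without erasing the signal [13].

Applying (4) to the last interval $1/J$, during which the interactions seem to have no time to act, suggests that the gain can never exceed the order $R$. We shall see that this is true for spin squeezing and false in general.

### C. Overview of the results

The following statements hold for separable initial states. The two upper bounds also hold for entangled initial states as soon as $T\ge1/J$.

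**Theorem 1.** *Every preparation (1) gives $\xi^2\ge 1/(80R)$.*

**Theorem 2.** *There is a numerical constant $C$ such that every preparation (1) gives $F\le CN_pR^2$, whatever the number of auxiliary atoms.*

**Theorem 3.** *There is a numerical constant $c>0$ such that, for all sufficiently large $R$, some preparation (1) of two-level atoms gives*

$$
F\ge cN_pR^2,\qquad N\le50\,N_p(\log_2R)^{1.71}.
$$

*The same lower bound on $F$ holds when $G$ is a component of the collective spin of all $N$ atoms.*

Since $F$ is additive, independent copies of this protocol keep the same gain when $N\to\infty$. The best gain per probe atom is thus of order $R^2$ exactly. If all atoms are counted, it lies between $R^2/(\ln R)^{1.71}$ and $R^2$, up to constants.

## II. Loss histories

We remove the $h_i$ by going to the interaction picture, which does not change the norms of $V_{ij}$ and $g_i$. We purify the initial state into a vector $\psi$, and we keep the lost atoms in the description, frozen in the state in which they left. For each history of losses the evolution is then a unitary operator $U_t$. We write $O(t)=U_t^\dagger OU_t$, denote by $\mathbb E$ the average over histories, and let $s=T-t$ be the remaining time.

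*Spreading of operators –* We first recall a standard argument of Lieb-Robinson type [11,14]. For an operator $A$, let $\delta_k$ be the maximum of $\|[A,O]\|$ over operators $O$ of atom $k$ with $\|O\|\le1$. Averaging $A$ over the unitaries of atoms $k$ and $l$ changes it by at most $\delta_k+\delta_l$ and makes it commute with $V_{kl}$. Hence

$$
\|[A,V_{kl}]\|\le2\|V_{kl}\|(\delta_k+\delta_l). \tag{5}
$$

Let $A$ be propagated backwards from time $T$. In the equation of motion of $[A,O]$, the terms of $H$ that do not involve atom $k$ preserve the norm. Therefore $\delta_k$ grows at a rate at most $4\sum_l\|V_{kl}\|(\delta_k+\delta_l)$. By (1), both $\max_k\delta_k$ and $(\sum_k\delta_k^2)^{1/2}$ grow by at most a factor $e^{8Js}$.

For a product state $\psi=\otimes_k\psi_k$, the variance of $A$ is at most

$$
\sum_k\big\|(1-|\psi_k\rangle\langle\psi_k|)A\psi\big\|^2\le\tfrac14\sum_k\delta_k^2 .
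$$

We take $A=G(T)$, and use the convexity of $F$ and the bound $F\le4\Delta G^2$. For every separable initial state this gives

$$
F\le N_p\,e^{16JT}. \tag{6}
$$

*The cost of one loss –* Let $Y$ depend on $t$ and on the history up to $t$. We denote by $Y^k$ its value if atom $k$ is lost exactly at time $t$, with $Y^k=Y$ if that atom is already lost. Then

$$
\frac{d}{dt}\mathbb EY=\mathbb E\,\mathcal AY,\qquad \mathcal AY=\dot Y+\gamma\sum_k(Y^k-Y), \tag{7}
$$

where the dot is the derivative between losses. All the quantities used below are Lipschitz functions of time between losses, so that (7) holds for almost all $t$.

For an observable $W$ of zero mean, we introduce

$$
f_t=\mathbb E\big[W(T)\psi\ \big|\ \text{history up to }t\big],\qquad x_k=\|f_t^k-f_t\| .
$$

Being a conditional average, $f_t$ satisfies $\mathcal Af_t=0$. It follows that $\mathcal A\|f_t\|^2=\gamma\sum_kx_k^2$, and therefore

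$$
\gamma\sum_k\int_0^T\mathbb E\,x_k^2\,dt\le\Delta W^2. \tag{8}
$$

## III. Fundamental limits for any preparation

### A. Spin-squeezed states

If $T<1/(20J)$, Theorem 1 follows from (6). Otherwise we apply (8) to $W=S_\perp=\sum_i\sigma_i/2$, where $\sigma_i^2=1$.

Take an atom $k$ that is present at time $t$, with $Js\le1/20$. We compare a future in which it is lost at $t$ with an unconditioned future, the other atoms having the same loss times in both. We propagate $S_\perp$ back to time $t$ in each case, and the difference has two parts.

The first part is the spin of atom $k$ itself, which is there with probability $e^{-\gamma s}$. It differs from $\sigma_k/2$ by at most $Js$ in norm.

The second part is the effect of the couplings $V_{kl}$ on the spin of the other atoms. In the evolution without atom $k$, this spin has $\delta_k=0$ and $\delta_l\le e^{8Js}$. By Duhamel's formula and (5), the effect is at most $2Js\,e^{8Js}$ in norm.

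Since $\sigma_k$ preserves the norm of any vector,

$$
x_k\ge\tfrac12e^{-\gamma s}-Js\,(1+2e^{8Js})\ge\tfrac14 .
$$

Let $\bar N\le N$ be the mean final atom number. Equation (8) gives $\Delta S_\perp^2\ge\bar N/(320R)$. Together with $|\langle\vec S\rangle|\le\bar N/2$, this proves Theorem 1.

### B. Arbitrary states and observables

For a general $W$, the response to a rotation of one atom can be built up at the last moment from correlations with its partners. We shall bound these correlations by the noise that losses add to $W$.

We choose units such that $\gamma=1$, so that $J=R$, and we normalize $\Delta W=1$. We set $\tau=1/R^2$, which gives $J^2\tau=1$, $J\tau\le1$ and $\tau\le1$. If $T<\tau$, Theorem 2 follows from (6). Otherwise we define

$$
\langle\!\langle Y\rangle\!\rangle=\int_{T-\tau}^T\mathbb EY\,dt ,
$$

so that (8) implies $\sum_k\langle\!\langle x_k^2\rangle\!\rangle\le1$. The symbol $\lesssim$ means an inequality up to a numerical factor.

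*Local responses –* For Hermitian $O$, let $c(O)=\mathrm{Im}\langle f_t|O(t)\psi\rangle$. By definition,

$$
\partial_\phi\langle W\rangle=\sum_i\mathbb E\,c(2g_i)\big|_{t=T},\qquad
\mathcal Ac(O)=c(i[H,O]),\qquad
|c^k(O)-c(O)|\le x_k\|O\| . \tag{9}
$$

Moreover $c(O)=0$ if $O$ acts only on atoms that are already lost, because then $O(t)=O(T)$ commutes with $W(T)$.

For a set of atoms $X$, let $a_X$ be the maximum of $c(O)$ over Hermitian $O$ of norm at most one, acting on $X$ and on the atoms already lost. Thus $a_\emptyset=0$. The numbers $a_X^k$ and $a_{X\cup k}$ are maxima over the same operators, so they differ by at most $x_k$. With $d_{X,k}=|a_X^k-a_X|$, we obtain

$$
a_k\le x_k,\qquad a_{X\cup k}\le a_X+x_k+d_{X,k}. \tag{10}
$$

Let $O$ achieve the maximum $a_X$ at time $t$. Then $\dot a_X=\dot c(O)$ for almost all $t$, and $a_X^k\ge c^k(O)$. Hence $\mathcal Aa_X\ge c(i[H,O])$. Only the couplings that involve an atom of $X$ contribute to this commutator. We set $w_{lk}(t)=\|V_{lk}(t)\|/J$ and use $\mathcal Aa_X^2=2a_X\mathcal Aa_X+\sum_kd_{X,k}^2$. The result is

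$$
\sum_kd_{X,k}^2\le\mathcal Aa_X^2+4J\,a_X\sum_{l\in X}\sum_kw_{lk}\,a_{X\cup k}. \tag{11}
$$

The matrix $w$ is symmetric, with row sums at most one.

*Two-atom responses –* We apply (11) to $X=\{i\}$, multiply by $s$ and sum over $i$. An integration by parts gives $\langle\!\langle s\mathcal Aa_i^2\rangle\!\rangle\le\langle\!\langle a_i^2\rangle\!\rangle$. With (10) and the Cauchy-Schwarz inequality, the sum $I_1=\sum_{ik}\langle\!\langle s\,d_{i,k}^2\rangle\!\rangle$ satisfies

$$
I_1\le1+8J\tau+4J\sqrt{\tau I_1}.
$$

Therefore $I_1\lesssim1$. By (10), we have $\sum_{ij}\langle\!\langle s\,u_{ij}a_{ij}^2\rangle\!\rangle\le3(2\tau+I_1)$ for any symmetric non-negative matrix $u(t)$ with row sums at most one.

Now let $\kappa_{ij}(t)=\int_t^Tw_{ij}(t')\,dt'$. Both $w$ and $\kappa/s$ are such matrices, so that

$$
\sum_{ij}\langle\!\langle(\kappa_{ij}+s\,w_{ij})\,a_{ij}^2\rangle\!\rangle\lesssim1,\qquad
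\sum_{ij}\langle\!\langle s\,\kappa_{ij}\,a_{ij}^2\rangle\!\rangle\lesssim\tau. \tag{12}
$$

*Three-atom responses –* We apply (11) to $X=\{i,j\}$ with the weight $s\kappa_{ij}$. This weight vanishes at $T$, and its time derivative is $-(\kappa_{ij}+sw_{ij})$. After integration by parts, the term $\mathcal Aa_{ij}^2$ is therefore controlled by (12).

Put $w_{ij,k}=w_{ik}+w_{jk}$. We have $\sum_kw_{ij,k}\le2$ and $\sum_{ij}\kappa_{ij}w_{ij,k}\le2s$. By (10), (12) and Cauchy-Schwarz, the sum $I_2=\sum_{ijk}\langle\!\langle s\kappa_{ij}d_{ij,k}^2\rangle\!\rangle$ satisfies

$$
I_2\lesssim1+J\sqrt\tau\,\big(\sqrt\tau+\tau+\sqrt{I_2}\big).
$$

Therefore $I_2\lesssim1$. Using (10) once more,

$$
\sum_{ijk}\langle\!\langle s\,\kappa_{ij}\,w_{ij,k}\,a_{ijk}^2\rangle\!\rangle\lesssim1. \tag{13}
$$

*Bound on the signal –* For a probe atom $i$, define

$$
O_{ij}=\int_t^Ti[V_{ij}(t'),2g_i]\,dt',\qquad Y_i=c(2g_i)+\sum_j\pi_{ij}\,c(O_{ij}),
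$$

where $\pi_{ij}$ equals one if both atoms are present and zero otherwise. We have $\|O_{ij}\|\le2J\kappa_{ij}$, and $Y_i=c(2g_i)$ at time $T$. In $\mathcal AY_i$, the time derivative of $O_{ij}$ cancels $\mathcal Ac(2g_i)$, which leaves

$$
\mathcal AY_i=\sum_j\pi_{ij}\big[c(i[H,O_{ij}])-c^i(O_{ij})-c^j(O_{ij})\big].
$$

We write $\mathbb EY_i(T)=\mathbb EY_i(t)+\int_t^T\mathbb E\mathcal AY_i\,dt'$ and average over $t\in[T-\tau,T]$. With (9), this gives

$$
|\partial_\phi\langle W\rangle|\lesssim\sum_i\Big\langle\!\Big\langle
\frac{a_i}{\tau}+\frac J\tau\sum_j\kappa_{ij}a_{ij}
+J^2\sum_{jk}\kappa_{ij}w_{ij,k}a_{ijk}
+J\sum_j\kappa_{ij}(a_{ij}+x_i+x_j)\Big\rangle\!\Big\rangle ,
$$

where $i$ runs over the $N_p$ probe atoms. We apply Cauchy-Schwarz with (8), (12) and (13). Up to numerical factors, the four terms are at most

$$
\sqrt{N_p/\tau},\qquad J\sqrt{N_p},\qquad J^2\sqrt{N_p\tau},\qquad J\tau\sqrt{N_p}.
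$$

None of these exceeds $R\sqrt{N_p}$. By (2), this proves Theorem 2.

## IV. Reaching the quadratic limit with loss-protected states

Consider a block of atoms that are either all in $|0\rangle$ or all in $|1\rangle$. A cascade of short interaction pulses leaves the first state unchanged. In the second state it de-excites, with a small amplitude $\varepsilon$, all atoms but one, which we call the leader. A rotation of the leader then connects the two states with amplitude $\varepsilon$.

The block is read by asking whether any atom is excited. The answer is wrong with a probability that we write as $\ell\varepsilon^2$. A superposition of $M$ blocks with a definite total parity has a signal $M\varepsilon$, and its parity can be read as long as $M\ell\varepsilon^2\ll1$. The gain per leader is thus $M\varepsilon^2\sim1/\ell$.

Parity states of repetition blocks are those of the Shor code, and their tolerance to losses is known [15]. What we add is a cascade with $\ell\sim R^{-2}$, and a preparation whose errors do not spoil it. From now on $\sigma^z|0\rangle=|0\rangle$, $P_i=|1\rangle\langle1|_i$, and $R$ is sufficiently large.

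### A. The cascade

The cascade acts on $n=2^K$ atoms in $K$ rounds and ends at time $T$. At first each atom is the leader of a group of size one. In round $k$ the groups are merged in pairs. The two leaders $i$ and $j$ interact through $V_{ij}=-JP_i\sigma_j^y$ for a time $\theta_k/J$, and $i$ becomes the leader of the merged group.

If all atoms start in $|1\rangle$, both leaders are still in $|1\rangle$ when they meet. For every history the final state is therefore a product state. The final leader is in $|1\rangle$, and each other atom is in $\cos\vartheta|1\rangle+\sin\vartheta|0\rangle$, where $\vartheta$ is the part of its pulse completed before a loss. Without losses, the amplitude for the leader alone to remain excited is $\varepsilon=\varepsilon_K$, where

$$
\varepsilon_0=1,\qquad\varepsilon_{k+1}=\varepsilon_k^2\sin\theta_{k+1}.
$$

*Recursion for the errors –* For a group formed in round $k$ and a given history, let $Q$ be the probability that none of its surviving non-leaders is excited. We look for numbers $\mu_k$ and $\ell_k$ such that:

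- the average of $Q$, conditioned on any loss time of the leader later than round $k$, is at most $\mu_k\varepsilon_k^2$;
- $\mathbb E[Q\,\mathbf 1_{\text{leader lost before }T}]\le\ell_k\varepsilon_k^2$.

We can start from $\mu_0=1$ and $\ell_0=\gamma T$. In round $k+1$, the group led by $j$ contributes to $Q$ an average factor at most $\varepsilon_k^2(\ell_k+\mu_k\sin^2\vartheta)$, the two terms corresponding to $j$ being lost or surviving. Here $\vartheta\le\theta_{k+1}$, and $\vartheta=0$ if $i$ was lost before the round. The two groups have independent loss times, so we can take

$$
\mu_{k+1}=\mu_k\Big(\mu_k+\frac{\ell_k}{\sin^2\theta_{k+1}}\Big),\qquad
\ell_{k+1}=\frac{\ell_k^2}{\sin^2\theta_{k+1}}+\gamma s_{k+1}\,\mu_{k+1}, \tag{14}
$$

where $s_{k+1}$ is the time from the start of round $k+1$ to $T$.

*Choice of the pulses –* Optimizing one round of (14) gives $\ell_{k+1}\sim(\ell_k/R)^{2/3}$, a map with an attractive fixed point at $\ell\sim R^{-2}$. This leads us to set

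$$
y_0=R^{4/3},\qquad y_{k+1}=y_k^{2/3},\qquad\theta_k=64\,y_k/R .
$$

We let $K$ be the last index with $y_K\ge2^8$. Then $y_K<2^{12}$, and $(3/2)^K\le\log_2R$, so that $n\le(\log_2R)^{1.71}$. For $k\ge1$ we have $\theta_k\le1$, $\sin^2\theta_k\ge\theta_k^2/2$ and $s_k\le2\theta_k/J$.

We show by induction that $\ell_k\le512\,y_k/R^2$ and $\mu_k\le2$. This holds for $k=0$ because the complete protocol will have $JT=O(\ln^3R)$. If it holds up to $k$, then $\ell_{l-1}/\sin^2\theta_l\le y_l^{-1/2}/4$ for all $l\le k+1$. Since $y_{K-m}\ge2^{8(1+m/2)}$, Eq. (14) gives

$$
\ln\mu_{k+1}\le\frac14\sum_{m=0}^{K-1}2^m\,y_{K-m}^{-1/2}\le\frac1{32},\qquad
\ell_{k+1}\le(128+256)\,\frac{y_{k+1}}{R^2}.
$$

This completes the induction. For the whole cascade we have therefore obtained

$$
\mathbb E[Q\,\mathbf 1_{\text{leader survives}}]\le2\varepsilon^2,\qquad
\mathbb E[Q\,\mathbf 1_{\text{leader lost}}]\le2^{21}\varepsilon^2/R^2. \tag{15}
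$$

### B. Preparation of the parity state

Let $M$ be the largest power of two not exceeding $2^{-31}R^2/\varepsilon^2$. Since $\varepsilon\ge R^{1-n}$, we have $M\le R^{2n}$.

We arrange the atoms on a complete binary tree with $M$ leaves. Each node has $q=8n+4$ atoms $A_1,\dots,A_q$, and we call their index a line. Each leaf also has atoms $B_1,\dots,B_q$ and $D_1,\dots,D_n$. A node contains at most $b=25n$ atoms, so that $N\le50nM$.

All atoms start in $|0\rangle$, except the atoms $A_1$. These start in $(|0\rangle+|1\rangle)/\sqrt2$, or in $(|0\rangle+i|1\rangle)/\sqrt2$ at the root.

Every gate is generated by a coupling $P_c\otimes h$ between a control $c$ and a target, with $\|h\|\le J$, and lasts at most $\pi/J$. For a CNOT, $h=J(1-\sigma^x)/2$. Even if a loss interrupts it, such a gate conserves the value of its control and does nothing when this value is $0$. Each atom takes part in one gate at a time, so that (1) is satisfied. The sequence is as follows.

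1. In each node, copy $A_1$ onto the other atoms $A_p$ by CNOT gates.
2. Proceeding from the top of the tree to the bottom, each node other than the root applies a CNOT to its parent on every line. Two siblings act one after the other.
3. In each leaf, apply a CNOT from $A_1$ to $B_1$. Then, for $p=2,\dots,q$, apply three gates to $B_p$: first $e^{i\pi\sigma^y/4}$ controlled by $B_{p-1}$, then $\sigma^z$ controlled by $A_p$, then $e^{-i\pi\sigma^y/4}$ controlled by $B_{p-1}$.
4. In each leaf, apply the chain of CNOT gates $B_q\to D_1\to\dots\to D_n$, followed by a CNOT from $D_n$ to each $A_p$ and each $B_p$.
5. Apply the cascade to the atoms $D$ of each leaf.

Step 3 uses a variant of a known simplified Toffoli gate [16]. Without losses it writes the product of the bits $B_{p-1}$ and $A_p$ into $B_p$. If $B_{p-1}=0$, it leaves $B_p$ in $|0\rangle$ whatever the losses. For a leaf without losses, steps 3 and 4 move the value $0^q$ or $1^q$ from $A$ to $D$, and leave $A$ and $B$ in $|0\rangle$. The total duration satisfies $JT=O(n+\log M)=O(\ln^3R)$, as announced.

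The probe atoms are the $N_p=M$ leaders, with $g_v=\sigma_v^x/2$ for the leaf $v$. Adding $\sigma^z/2$ to $G$ for all other atoms will change nothing, because it commutes with the readout. With a suitable choice of the basis $|0\rangle,|1\rangle$ of each atom, $G$ is then a component of the collective spin.

### C. Readout

*Choice of the lines –* We say that a node is damaged if it has lost an atom. If the root is damaged we set $W=0$. Otherwise we join every damaged node to its parent. This divides the tree into clusters, each made of one undamaged top node and of damaged descendants.

In each cluster we choose a line $p$ on which no atom $A_p$, $B_p$ or $B_{p-1}$ of the cluster is missing. If this is impossible in some cluster, we again set $W=0$. We denote by $p(u)$ the line chosen for the node $u$. It depends only on the set of missing atoms.

The probability that the choice fails is bounded by a standard count of clusters [17]. A lost atom spoils at most two lines, so a failure requires $m=q/2$ losses in one cluster. That cluster then contains a subtree, made of its top node and $r\le m$ other nodes, with at least $m$ losses. For a given top node there are at most $4^{r+1}$ subtrees of this size. Each has $m$ losses with a probability at most $\binom{mb}{m}(\gamma T)^m\le(eb\gamma T)^m$. For large $R$ we have $4eb\gamma T\le R^{-1/2}$, so the failure probability is at most

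$$
16M\,(4eb\gamma T)^m\le16R^{2n}R^{-m/2}=16/R. \tag{16}
$$

*The observable –* All surviving atoms are measured in the basis $|0\rangle,|1\rangle$. The bit of an internal node $u$ is the value of its atom $A_{p(u)}$. The bit of a leaf $v$ is $0$ if $A_{p(v)}$ and all its surviving atoms $D$ are found in $|0\rangle$, and it is $1$ otherwise. The observable is $W=(-1)^{\text{sum of the bits}}$, so that $\Delta W\le1$.

We now fix a history for which $W\neq0$. Let $\psi_1$, $\psi_2$ and $\Psi$ be the states after steps 1, 2 and 5. A prime will denote the same states when the initial phase $i$ of the root is replaced by $-i$.

*Parity after step 2 –* Let $Z=\prod_u\sigma^z_{u,p(u)}$, acting on the atoms $A$. For every node $u$, the gates from its children on the line $p(u)$ are complete, because each child is either undamaged or in the cluster of $u$. Propagated back to the end of step 1, $Z$ thus becomes

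$$
\sigma^z_{\text{root},\,p(\text{root})}\prod_{u\ne\text{root}}\sigma^z_{u,\,p(u)}\,\sigma^z_{u,\,p(\text{parent of }u)} .
$$

Each pair in the product acts as the identity on $\psi_1$. Indeed, either its two lines coincide, or the node is undamaged and is in the state $(|0^q\rangle+|1^q\rangle)/\sqrt2$. The first factor changes $\psi_1$ into $\psi_1'$. Therefore $Z\psi_2=\psi_2'$.

*Readout of a leaf –* Let $p=p(v)$, and decompose the state of the leaf after step 2 according to the value of $A_p$.

If $A_p=0$, the gates that target $B_p$ in step 3 are complete and leave it in $|0\rangle$. All later atoms $B$ and all atoms $D$ then stay in $|0\rangle$ whatever the losses, and $A_p$ is unchanged. The bit is $0$ with certainty.

If $A_p=1$, decompose further according to the value of $D_n$ after the chain of step 4. In the component $D_n=0$, the atom $A_p$ remains in $|1\rangle$ and the bit is $1$. In the component $D_n=1$, all atoms $D$ are in $|1\rangle$, since each can be excited only by its predecessor. Section IV A applies to this component. The bit is therefore $0$ with a probability at most

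$$
\lambda_v=Q_v\,\mathbf 1_{\text{leader lost}} .
$$

Let $\Pi_v$ be the projector on $|0\rangle$ for $A_p$ and for all surviving non-leaders among the atoms $D$. Set $\beta_v=\|\Pi_vP_{\text{leader}}\Psi\|$ if the leader survives and $W\ne0$, and $\beta_v=0$ otherwise. Only the component with $D_n=1$ contributes to this norm, so (15) gives

$$
\mathbb E\,\beta_v^2\le2\varepsilon^2. \tag{17}
$$

*Readout of the parity –* Propagated back to the end of step 2, the sign read on the leaf $v$ is a Hermitian operator of norm at most one on its atoms $A$. It equals $1$ on the subspace $A_p=0$, and it is at most $2\lambda_v-1$ on the subspace $A_p=1$. It can therefore be written $\sigma^z_{v,p}\Theta_v$, where $\Theta_v$ commutes with $\sigma^z_{v,p}$ and $1-2\lambda_v\le\Theta_v\le1$.

The operators $\Theta_v$ of different leaves commute. Using $Z\psi_2=\psi_2'$, we find

$$
\langle\Psi'|W|\Psi\rangle=\langle\psi_2|\prod_v\Theta_v|\psi_2\rangle\ge1-2\sum_v\lambda_v .
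$$

By (15) and the choice of $M$,

$$
\mathbb E\big[\mathbf 1_{W\ne0}\,\|W\Psi-\Psi'\|^2\big]\le4M\cdot2^{21}\varepsilon^2/R^2\le2^{-8}. \tag{18}
$$

### D. The signal

Flipping the leader of the leaf $v$ changes the sign of $W$ inside the subspace $\Pi_v$, and leaves $W$ unchanged outside it. With $\sigma_v^+=|1\rangle\langle0|$, a surviving leader contributes to $\partial_\phi\langle W\rangle$ the amount

$$
i\langle\Psi|[\sigma_v^x/2,W]|\Psi\rangle=2\,\mathrm{Re}\big(i\langle\Psi|\Pi_v\sigma_v^+W|\Psi\rangle\big). \tag{19}
$$

We replace $W\Psi$ by $\Psi'$ in the right-hand side. By Cauchy-Schwarz, (17) and (18), the average error is at most $2\sqrt2\,\varepsilon/16<0.18\,\varepsilon$. The resulting expression never exceeds $2\beta_v$ in modulus.

It can be evaluated exactly when the leaf and all its ancestors are undamaged. Propagated back to the end of step 2, $\Pi_v\sigma_v^+$ then acts as $\varepsilon\,|1^q\rangle\langle0^q|$ on the atoms $A$ of the leaf. We write this operator as $\varepsilon\,\bar X_v|0^q\rangle\langle0^q|$, where $\bar X_u$ flips all atoms $A$ of the node $u$.

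The projector commutes with step 2, since a leaf acts there only as a control. Through step 2, $\bar X_v$ becomes the product of the $\bar X_u$ along the path from $v$ to the root. Gates from nodes outside the path do not affect this, even if interrupted, because they commute with $\sigma^x$ on their target.

The matrix element between $\psi_1$ and $\psi_1'$ now factorizes over the nodes. The leaf gives $1/2$, the root gives $-i$, and all other nodes give $1$. Hence

$$
\langle\Psi|\Pi_v\sigma_v^+|\Psi'\rangle=-i\varepsilon/2,
$$

and the contribution is $\varepsilon$.

The remaining histories, in which the path is damaged or $W=0$, have a probability

$$
\zeta\le(1+\log_2M)\,b\gamma T+16/R
$$

by (16). This tends to zero when $R\to\infty$. By (17), these histories contribute at most $2\varepsilon\sqrt{2\zeta}$ in modulus. The average of (19) is therefore at least

$$
\varepsilon\,\big(1-\zeta-2\sqrt{2\zeta}-0.18\big)\ge\varepsilon/2 .
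$$

We sum over the $M$ leaves and use $\Delta W\le1$ and $M\varepsilon^2\ge2^{-32}R^2$. Equation (2) gives

$$
F\ge(M\varepsilon/2)^2\ge2^{-34}N_pR^2 ,
$$

which proves Theorem 3.

## V. Conclusion

When interactions and one-body losses act together, the quantum gain saturates at large atom number for every preparation of the form (1). The saturation value grows at most linearly with $J/\gamma$ for spin squeezing, and quadratically for the best states. Suitable non-Gaussian states are thus less limited by losses than spin-squeezed states, by a factor that diverges with $J/\gamma$. The relevant time scale is $\gamma/J^2$ rather than $1/J$, because the phase sensitivity can be kept in many-atom correlations and released to single atoms only at the very end.

Theorem 3 is an asymptotic statement and not an experimental proposal. Our constants are far from optimal, and the proof requires very large values of $R$ and $N$. The protocol needs programmable couplings and atom-resolved detection, and it assumes that losses are the only noise. As in Refs. [4,5], the gain is that of the prepared state. Losses during the interrogation remain subject to (4), so that a gain of order $R^2$ can be used only for an interrogation time of order $\gamma/J^2$ or less.

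We do not know whether the logarithmic cost in auxiliary atoms can be removed, or whether the quadratic law can be reached with couplings restricted to neighboring sites of a lattice.

## References

[1] L. Pezzè, A. Smerzi, M. K. Oberthaler, R. Schmied and P. Treutlein, Rev. Mod. Phys. **90**, 035005 (2018).

[2] D. J. Wineland, J. J. Bollinger, W. M. Itano, F. L. Moore and D. J. Heinzen, Phys. Rev. A **46**, R6797 (1992).

[3] M. Kitagawa and M. Ueda, Phys. Rev. A **47**, 5138 (1993).

[4] Y. Li, Y. Castin and A. Sinatra, Phys. Rev. Lett. **100**, 210401 (2008).

[5] A. Sinatra, *Spin-squeezed states for metrology*, arXiv:2201.01061.

[6] W. Muessel *et al.*, Phys. Rev. A **92**, 023603 (2015).

[7] Y. Baamara, A. Sinatra and M. Gessner, Phys. Rev. Lett. **127**, 160501 (2021); arXiv:2112.01786.

[8] B. Hebbe Madhusudhana, arXiv:2502.00098.

[9] B. M. Escher, R. L. de Matos Filho and L. Davidovich, Nat. Phys. **7**, 406 (2011); R. Demkowicz-Dobrzański, J. Kołodyński and M. Guţă, Nat. Commun. **3**, 1063 (2012).

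[10] P. Faist, M. P. Woods, V. V. Albert, J. M. Renes, J. Eisert and J. Preskill, arXiv:2207.13707.

[11] Y. Chu, X. Li and J. Cai, arXiv:2301.12113; C. M. Quispe Flores *et al.*, arXiv:2511.14855.

[12] Y. Ouyang, N. Shettell and D. Markham, arXiv:1908.02378; Y. Ouyang and N. Rengaswamy, arXiv:2007.02859; C.-J. Lin, Z.-W. Liu, V. V. Albert and A. V. Gorshkov, arXiv:2409.20561.

[13] H. Sahu, Q. Xu and S. Zhou, arXiv:2601.05457; L. O. Conlon *et al.*, arXiv:2608.00171.

[14] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972).

[15] P. W. Shor, Phys. Rev. A **52**, R2493 (1995); T. C. Ralph, A. J. F. Hayes and A. Gilchrist, Phys. Rev. Lett. **95**, 100501 (2005).

[16] A. Barenco *et al.*, Phys. Rev. A **52**, 3457 (1995).

[17] A. A. Kovalev and L. P. Pryadko, Phys. Rev. A **87**, 020304 (2013).
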